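\documentclass[10pt]{amsart}
\usepackage{enumerate,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Co}{\mathscr{C}}
\newcommand{\Le}{\mathscr{L}}
\newcommand{\Ho}{\mathscr{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pe}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\onto}{\xrightarrow{\textnormal{\tiny onto}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Closures of Sobolev homeomorphisms by one minimization]
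{Weak limits of Sobolev homeomorphisms are strong limits:\\ a proof by one minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X$ and $\Y$ be bounded planar Lipschitz domains and $2\le p<\infty$.
Iwaniec and Onninen proved that a weak $\W^{1,p}$-limit of homeomorphisms
$\X\onto\Y$ is a strong limit of diffeomorphisms having its boundary values,
unless $p=2$ and the domains are simply connected. We give a short proof.
Apart from an explicit boundary collar, each diffeomorphism comes from the
minimizer of a single convex integral over a disk. There is no subdivision into
cells, and no smoothing theorem for Sobolev homeomorphisms is used.
\end{abstract}

\maketitle

\section{Introduction}

In what follows $\X,\Y\subset\R^2$ are bounded $\ell$-connected Lipschitz
domains, $1\le\ell<\infty$, and $\Ho_p(\X,\Y)$ is the set of sense-preserving
homeomorphisms $\X\onto\Y$ of class $\W^{1,p}(\X,\R^2)$. Its norm closure is
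written $\overline{\Ho}_p(\X,\Y)$. Its weak closure $\widetilde{\Ho}_p(\X,\Y)$
is, as in~\cite{IO}, the smallest superset that is closed under weak convergence
of sequences. Our purpose is to give a simple proof of the following theorem of
Iwaniec and Onninen~\cite{IO,IO17}.

\begin{theorem}\label{thm}
Let $2\le p<\infty$. If $\ell\ge2$ or $p>2$, then
$\overline{\Ho}_p(\X,\Y)=\widetilde{\Ho}_p(\X,\Y)$. If $\ell=1$ and $p=2$, the
two closures differ.
\end{theorem}

The result matters in geometric function theory and nonlinear elasticity, where
energies are minimized among homeomorphisms. It shows that admitting weak limits
does not lower the infimum of a norm-continuous energy. It follows from a more
precise statement, also from~\cite{IO}, which we prove in full.

\begin{theorem}\label{thmain}
Let $2\le p<\infty$, and assume that $\ell\ge2$ or $p>2$. Suppose that
homeomorphisms $h_j\colon\X\onto\Y$ tend to $h$ weakly in $\W^{1,p}(\X,\R^2)$.
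Then $h$ is the limit, uniformly and in the norm of $\W^{1,p}(\X,\R^2)$, of
$\Co^\infty$-diffeomorphisms
\[
h_j^*\colon\X\onto\Y\quad\text{with}\quad h_j^*-h\in\W^{1,p}_\circ(\X,\R^2).
\]
\end{theorem}

The earlier proofs work cell by cell. In~\cite{IO} the target is covered by three
families of small squares, and $h$ is replaced by a $p$-harmonic mapping on the
preimage of each square. These preimages need not be Jordan domains. Injectivity
of the replacements rests on a $p$-harmonic Rad\'o--Kneser--Choquet theorem and a
$p$-harmonic Hurwitz theorem. Combined with topological theorems of Youngs and
Rad\'o, the scheme reaches all monotone Sobolev mappings and all
$p>1$~\cite{IO16}. It produces homeomorphisms, which are then smoothed by the
theorem of Iwaniec, Kovalev and Onninen~\cite{IKO} on the Ball--Evans problem.
De~Philippis and Pratelli~\cite{DP} cover every $p\ge1$, for bi-Lipschitz
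boundary data, using grids in both domains and extension results from~\cite{HP}.
We use none of these results. On the other hand, our method needs $p\ge2$.

Here is the idea. Let $f$ be a monotone mapping of a disk $\B$, equal to the
identity near $\partial\B$. Take a mollification $g$ of $f$, in general not
injective, and the Riemannian metric $G=Dg^{\mathsf T}Dg+\epsilon^2I$. Among
\emph{all} mappings $F$ equal to the identity on $\partial\B$, minimize
\[
\text{(Dirichlet energy of $F$ in the metric $G$)}
\;+\;\iint_\B\Phi\big(\abs{DF}^2-\abs{Dg}^2\big),
\]
where $\Phi(t)$ vanishes for $t\le0$ and grows like $t^{p/2}$. Both coordinates
of the minimizer solve the same linear elliptic equation, so it is a
diffeomorphism by Kneser's argument. The first term is never less than
$2\abs\B$, whereas for $F=g$ the whole sum barely exceeds $2\abs\B$. So the
minimizer nearly minimizes each term separately. The first term then makes it
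uniformly close to $f$, and the second gives
$\norm{DF}_p\le\norm{Df}_p+o(1)$. Strong convergence follows. General domains
reduce to this case once a thin collar is inserted along the boundary.

Several ingredients are borrowed. Obtaining injectivity from a theorem of
Rad\'o--Kneser--Choquet type, and strong convergence from uniform convexity, is
the strategy of~\cite{IKO,IO}. The linear version of that theorem with variable
coefficients is due to Bauman, Marini and Nesi~\cite{BMN} and to Alessandrini and
Nesi~\cite{AN}. The metric $G$ comes from Morrey's lemma on $\epsilon$-conformal
mappings~\cite{Mo48}, and we use it, as in Plateau's problem, with the
Courant--Lebesgue lemma. Forbidding a mapping to stretch more than a given one is
akin to the metric-minimizing surfaces of Petrunin and Stadler~\cite{PS}. In the
collar the boundary values are extended by convolution, in the manner of Beurling
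and Ahlfors~\cite{BA}. What appears to be new is the functional above and its use
for approximation.

\section{Notation and Prerequisites}

Matrices carry the Hilbert--Schmidt norm, $J_f=\det Df$, and $\T=\R/\mathbb Z$.
Smooth means $\Co^\infty$, and diffeomorphisms are smooth. The facts collected in
this section are known. We prove the lemmas in the form in which they are needed.

\subsection{Domains}\label{secdom}
A Lipschitz boundary can be pushed inward by a smooth flow; compare~\cite{BZ}.

\begin{lemma}\label{flow}
There is a smooth compactly supported vector field $V$ on $\R^2$ with the
following property. Each component of $\partial\X$ has a neighborhood with
smooth, positively oriented coordinates $(s,t)\in\T\times(-t_0,t_0)$ in which
$V=\partial/\partial t$ and $\X=\{t>a(s)\}$, with $a$ a Lipschitz function.
\end{lemma}

\begin{proof}
Locally $\X$ lies above a Lipschitz graph. Glue the upward directions by a
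partition of unity to obtain $V$. If $\gamma\colon\T\to\partial\X$ traces a
boundary curve positively with constant speed, then
$\det(\gamma',V\circ\gamma)\ge c>0$ a.e. Thus in every flow box of $V$ the curve
is a Lipschitz graph, and short flow lines through its points fiber an annular
neighborhood. A fine mollification $\tilde\gamma$ of $\gamma$ satisfies
$\det(\tilde\gamma',V\circ\tilde\gamma)>0$. Its projection to $\gamma$ along the
flow lines is locally injective and of degree one, so $\tilde\gamma$ meets each
of these lines once. Assign the coordinates $(s,t)$ to the point reached from
$\tilde\gamma(s)$ in time $t$.
\end{proof}

We also use a standard fact about smooth surfaces~\cite[Chapters 8 and 9]{Hi}.

\begin{enumerate}
\item[(T)] \emph{Let $\X',\Y'$ be bounded $\ell$-connected planar domains with
smooth boundaries. A sense-preserving diffeomorphism between neighborhoods of
$\partial\X'$ in $\overline{\X'}$ and of $\partial\Y'$ in $\overline{\Y'}$ agrees
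near $\partial\X'$ with a diffeomorphism $\overline{\X'}\onto\overline{\Y'}$.}
\end{enumerate}

\subsection{Monotone mappings}
A proper continuous surjection is \emph{monotone} if its fibers are connected.
Such a mapping is closed, so the preimage of every connected set is connected.

\begin{lemma}\label{osc}
Let $f\colon\R^2\onto\R^2$ be monotone and let $\Delta$ be a bounded domain. Then
\[
\abs{f(x)-f(z)}\le\diam f(\partial\Delta)
\qquad\text{for }x\in\Delta,\ z\in\partial\Delta.
\]
\end{lemma}

\begin{proof}
Take a ray from $f(x)$ pointing away from $f(z)$. Its preimage is connected,
unbounded and contains $x$, so it contains some $z'\in\partial\Delta$. Then
$\abs{f(x)-f(z)}\le\abs{f(z')-f(z)}$.
\end{proof}

\subsection{Weak limits of homeomorphisms}
In Theorem~\ref{thmain} we may assume that the $h_j$ are sense-preserving, after
passing to a subsequence and reflecting $\Y$ if necessary. The sequence is needed
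only for the next lemma; compare~\cite{IO11}.

\begin{lemma}\label{limit}
Under the hypotheses of Theorem~\ref{thmain},
\begin{enumerate}[\upshape(a)]
\item $h$ extends to a monotone mapping $\overline\X\onto\overline\Y$;
\item $h$ takes the $\ell$ boundary curves of $\X$ onto the $\ell$ boundary
curves of $\Y$, and on each of them it is nondecreasing and of degree one for the
positive orientations;
\item $J_h\ge0$ almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that the $h_j$ are uniformly equicontinuous. For $p>2$ this is the
Sobolev embedding, so let $\ell\ge2$. Cover $\overline\X$ and $\overline\Y$ by
finitely many bi-Lipschitz charts that flatten the boundary. By a \emph{cap} we
mean the part of the domain lying in a small coordinate disk centered in the
domain. A cap is simply connected. Its relative boundary is connected, hence so
is its complement in the domain.

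Let $x\in\X$, let $\delta$ be small, and let $\Delta_r$ be the cap of radius $r$
about $x$. Integration in polar coordinates (the Courant--Lebesgue lemma) gives
$r\in(\delta,\sqrt\delta)$ such that $h_j(\X\cap\partial\Delta_r)$ has length at
most $\epsilon=C(\log1/\delta)^{-1/2}$, with $C$ independent of $x$ and $j$. This
curve lies in a cap $N\subset\Y$ of diameter $O(\epsilon)$. The connected set
$h_j^{-1}(\Y\setminus N)$ misses $\partial\Delta_r$, so it lies either inside or
outside $\Delta_r$. Now $\Y\setminus N$ contains a loop that is not contractible
in $\Y$, because $N$ is too small to meet both of two fixed disjoint loops of
this kind. As $\Delta_r$ is simply connected, the first alternative is
impossible. Hence $h_j(\Delta_r)\subset N$, which proves equicontinuity.

So the $h_j$ extend to $\overline\X$ and converge uniformly to
$h\colon\overline\X\onto\overline\Y$. Suppose $h(x)=h(x')=y$. Take $x_j\to x$ and
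$x_j'\to x'$ in $\X$, and join $h_j(x_j)$ to $h_j(x_j')$ by paths in $\Y$ that
shrink to $y$. Their preimages under $h_j$ subconverge in the Hausdorff metric to
a continuum in $h^{-1}(y)$ containing $x$ and $x'$. This proves~(a).

Applied to a constant sequence, the same argument shows that each $h_j$ is
monotone on $\overline\X$. Since $h_j^{-1}(\partial\Y)=\partial\X$, the preimage
of a boundary curve is a single boundary curve, on which $h_j$ has connected
fibers. As $h_j$ is sense-preserving, it satisfies~(b), and (b) survives uniform
limits. Finally, $J_{h_j}\ge0$ a.e.\ \cite[\S3.3]{AIM} and $J_{h_j}\to J_h$ as
distributions, which gives~(c).
\end{proof}

\subsection{Smoothness of minimizers}
We need Morrey's regularity theorem for two independent variables. Write
$\mu=(1+\abs\xi^2)^{1/2}$ for $\xi\in\R^{2\times2}$.

\begin{lemma}\label{reg}
Let $\Omega\subset\R^2$ be open and bounded, $p\ge2$, and let $W(x,\xi)$ be a
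smooth function on $\Omega\times\R^{2\times2}$ with
\begin{equation}\label{growth}
L^{-1}\mu^{p-2}\abs\zeta^2\le W_{\xi\xi}[\zeta,\zeta]\le L\mu^{p-2}\abs\zeta^2,
\qquad \abs{W_\xi}+\abs{W_{\xi x}}\le L\mu^{p-1}.
\end{equation}
Then every weak solution $F\in\W^{1,p}(\Omega,\R^2)$ of $\Div W_\xi(x,DF)=0$ is
smooth. On a given compact subset of $\Omega$, the gradient $DF$ obeys a H\"older
estimate that depends only on $p$, $L$ and a bound for $\norm{DF}_p$.
\end{lemma}

\begin{proof}
Put $\mathcal V(\xi)=\mu^{(p-2)/2}\xi$ and $v=\mathcal V(DF)$. The method of
difference quotients (\cite[\S1.11]{Mo66}, \cite[Chapter 8]{Gi}) gives
$v\in\W^{1,2}_{\rm loc}$ together with Caccioppoli's inequality
\[
\iint\chi^2\abs{Dv}^2\le
C\iint\mu^{p-2}\abs{DF-\xi_0}^2\abs{\nabla\chi}^2+C\iint\chi^2\mu^p
\]
for cutoff functions $\chi$ and constant matrices $\xi_0$, where $\mu$ is
evaluated at $DF$. Here
$\mu^{p-2}\abs{DF-\xi_0}^2\le C\abs{v-\mathcal V(\xi_0)}^2$ and
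$\mu^p\le C(1+\abs v^2)\in\Le^2_{\rm loc}$. Let $\mathcal V(\xi_0)$ be the mean
of $v$ over an annulus $B_{2r}\setminus B_r$. By Poincar\'e's inequality,
\[
\iint_{B_r}\abs{Dv}^2\le C\iint_{B_{2r}\setminus B_r}\abs{Dv}^2+Cr.
\]
Adding $C\iint_{B_r}\abs{Dv}^2$ to both sides and iterating (Widman's hole
filling), we get $\iint_{B_r}\abs{Dv}^2\le Cr^\kappa$ for some $\kappa>0$. Thus
$v$, and with it $DF$, is H\"older continuous with the stated bounds. Schauder
theory gives smoothness.
\end{proof}

\subsection{Univalent solutions of a linear equation}
The next lemma is Kneser's argument with variable coefficients;
compare~\cite{AN,BMN}.

\begin{lemma}\label{kneser}
Let $A$ be a smooth field of positive definite symmetric matrices on an open disk
$\B$. Let $F\in\Co^\infty(\B,\R^2)\cap\Co(\overline\B,\R^2)$ be the identity on
$\partial\B$, and suppose that both of its coordinates solve $\Div(A\nabla u)=0$.
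Then $F$ is a diffeomorphism of $\B$ onto $\B$.
\end{lemma}

\begin{proof}
For each unit vector $e$ the function $u=e\cdot F$ is a nonconstant solution. The
strong maximum principle gives $F(\B)\subset\B$. Fix $x_0\in\B$ and put
$c=u(x_0)$. Every component of $\{u>c\}\subset\overline\B$ meets $\partial\B$, by
the maximum principle, and $\{u>c\}\cap\partial\B$ is an arc. So $\{u>c\}$ is
connected, and likewise $\{u<c\}$.

By the theorem of Hartman and Wintner~\cite{HW}, in a suitable affine complex
coordinate $z$ centered at $x_0$ we have
$u=c+\operatorname{Re}z^m+o(\abs z^m)$ for some integer $m\ge1$. If $m\ge2$,
there are four segments issuing from $x_0$ on which $u-c$ has the signs
$+,-,+,-$ in cyclic order. Joining the positive ones within $\{u>c\}$, we obtain
a Jordan curve in $\{u\ge c\}$ that separates the negative ones. This contradicts
the connectedness of $\{u<c\}$. Hence $\nabla u(x_0)\ne0$ for every $e$, that is,
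$J_F(x_0)\neq0$. So $F\colon\B\to\B$ is a proper local diffeomorphism, hence a
covering, hence a diffeomorphism.
\end{proof}

\section{Proof of Theorem \ref{thmain}}

\subsection{Monotone mappings of the plane}
The main point is the following special case.

\begin{proposition}\label{key}
Let $f\colon\R^2\onto\R^2$ be a monotone mapping of class $\W^{1,p}_{\rm loc}$,
$2\le p<\infty$, with $J_f\ge0$ a.e. Suppose that $f=\id$ outside a compact
subset $K$ of a bounded open set $U$. Then there are diffeomorphisms
$f_k\colon\R^2\onto\R^2$, equal to the identity outside a compact subset of $U$,
such that $f_k\to f$ uniformly and in $\W^{1,p}(U,\R^2)$.
\end{proposition}

\begin{proof}
Fix a disk $\B\supset\overline U$. Let $g_k$, for large $k$, be the mollification
of $f$ by a radial kernel of radius $1/k$. Then $g_k\to f$ uniformly and in
$\W^{1,p}(\B)$, and $g_k=\id$ outside the $1/k$-neighborhood of $K$. Put
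\[
G_k=Dg_k^{\mathsf T}Dg_k+k^{-2}I,\qquad \sigma_k=\sqrt{\det G_k}\;G_k^{-1},
\qquad
\Phi(t)=\begin{cases}t^{p/2}e^{-1/t},&t>0,\\0,&t\le0,\end{cases}
\]
and define
\[
\E_k[F]=\iint_\B\tr\big(DF\,\sigma_k\,DF^{\mathsf T}\big),\qquad
\Pe_k[F]=\iint_\B\Phi\big(\abs{DF}^2-\abs{Dg_k}^2\big).
\]

\medskip
{\bf Step 1} {\it (The minimizer is a diffeomorphism)}
The function $\Phi$ is smooth, nondecreasing and convex. Indeed, with
$q=p/2\ge1$,
\[
\Phi''(t)=t^{q-4}e^{-1/t}\big(q(q-1)t^2+2(q-1)t+1\big),\qquad t>0.
\]
Moreover, $\Phi'(t)$ is comparable to $t^{q-1}$ for $t\ge1$, and
$\Phi''(t)\le C(1+t)^{q-2}$ for $t\ge0$. Since $\sigma_k$ is smooth and positive
definite on $\overline\B$, the integrand of $\E_k+\Pe_k$
satisfies~\eqref{growth}, with $L$ depending on $k$. By the direct method,
$\E_k+\Pe_k$ has a minimizer $F_k$ in the class
\[
\mathscr A=\id+\W^{1,p}_\circ(\B,\R^2),
\]
and $F_k$ is smooth in $\B$ by Lemma~\ref{reg}. The Euler--Lagrange system says
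that each coordinate $u$ of $F_k$ solves
\[
\Div(A_k\nabla u)=0,\qquad
A_k=\sigma_k+\Phi'\big(\abs{DF_k}^2-\abs{Dg_k}^2\big)I .
\]
Also, $F_k$ is continuous on $\overline\B$. For $p>2$ this is the Sobolev
embedding. For $p=2$ the matrix $A_k$ is bounded and uniformly elliptic, and
solutions of such equations in a disk attain smooth boundary data
continuously~\cite[\S8.10]{GT}. By Lemma~\ref{kneser}, $F_k$ is a diffeomorphism
of $\B$. Extended by the identity, it is a homeomorphism of $\R^2$.

\medskip
{\bf Step 2} {\it (Comparison with area)}
Since $\det\sigma_k=1$, we have
$\tr(\xi\sigma_k\xi^{\mathsf T})=\abs{\xi\sigma_k^{1/2}}^2\ge2\det\xi$. Therefore
\begin{equation}\label{lower}
\E_k[F]\ge2\iint_\B J_F=2\abs\B\qquad\text{for every }F\in\mathscr A.
\end{equation}
On the other hand, $\tr(G_k^{-1}Dg_k^{\mathsf T}Dg_k)\le2$ and
$\det G_k=J_{g_k}^2+k^{-2}\abs{Dg_k}^2+k^{-4}$. As $p\ge2$ and $J_f\ge0$,
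\[
\E_k[g_k]\le2\iint_\B\sqrt{\det G_k}\;\longrightarrow\;
2\iint_\B\abs{J_f}=2\iint_\B J_f=2\abs\B .
\]
Thus $\E_k[g_k]=2\abs\B+\delta_k$ with $\delta_k\to0$. Now $g_k\in\mathscr A$ and
$\Pe_k[g_k]=0$, so
\[
\E_k[F_k]+\Pe_k[F_k]\le2\abs\B+\delta_k .
\]
Apply~\eqref{lower} to $F_k$ and to $\frac12(F_k+g_k)$, and use the parallelogram
law for the quadratic form $\E_k$. This gives
\begin{gather}
\Pe_k[F_k]\le\delta_k,\label{smallP}\\
\E_k[F_k-g_k]=2\E_k[F_k]+2\E_k[g_k]-4\E_k\big[\tfrac12(F_k+g_k)\big]
\le4\delta_k.\label{smallE}
\end{gather}

\medskip
{\bf Step 3} {\it (Uniform convergence)}
The matrices $\sigma_k$ may degenerate as $k\to\infty$, but this is invisible in
conformal coordinates. Fix $k$ and $x\in\B$. A closed disk with a smooth
Riemannian metric is conformally diffeomorphic to the closed unit
disk~\cite[Chapter 3]{Jo}. Choose such a coordinate $e^{-t+i\theta}$ on
$(\overline\B,G_k)$, normalized by a M\"obius transformation so that $x$ is the
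origin. Then $t=0$ on $\partial\B$. Since $\E_k$ is the Dirichlet energy of the
metric $G_k$, conformal invariance gives
\[
\E_k[F]=\int_0^\infty\!\!\int_0^{2\pi}
\big(\abs{\partial_tF}^2+\abs{\partial_\theta F}^2\big)\dd\theta\dd t .
\]
Let $\Lambda>0$, and let $M$ bound $\E_k[F_k]+\E_k[g_k]$ for all $k$. By the
Cauchy--Schwarz inequality, one of the Jordan curves $\Gamma=\{t=t_1\}$ with
$0<t_1<\Lambda$ satisfies
\[
\diam F_k(\Gamma)+\diam g_k(\Gamma)\le
\int_\Gamma\big(\abs{\partial_\theta F_k}+\abs{\partial_\theta g_k}\big)\dd\theta
\le\sqrt{4\pi M/\Lambda}.
\]
Since $F_k-g_k$ vanishes for $t=0$, estimate~\eqref{smallE} provides a point
$z\in\Gamma$ with
\[
\abs{F_k(z)-g_k(z)}\le\frac1{2\pi}\int_0^\Lambda\!\!\int_0^{2\pi}
\abs{\partial_t(F_k-g_k)}\dd\theta\dd t\le\sqrt{\Lambda\delta_k}.
\]
The curve $\Gamma$ encloses $x$. Lemma~\ref{osc}, applied to $F_k$ and to $f$,
yields
\begin{align*}
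\abs{F_k(x)-f(x)}&\le\diam F_k(\Gamma)+\abs{F_k(z)-f(z)}+\diam f(\Gamma)\\
&\le\sqrt{4\pi M/\Lambda}+\sqrt{\Lambda\delta_k}+3\norm{g_k-f}_\infty .
\end{align*}
This bound is independent of $x$. Letting $k\to\infty$ and then
$\Lambda\to\infty$, we see that $F_k\to f$ uniformly.

\medskip
{\bf Step 4} {\it (Strong convergence)}
For every $\epsilon>0$ we have
$t_+^{p/2}\le\epsilon^{p/2}+e^{1/\epsilon}\Phi(t)$. So~\eqref{smallP} shows that
$(\abs{DF_k}^2-\abs{Dg_k}^2)_+\to0$ in $\Le^{p/2}(\B)$. Hence
\[
\limsup_{k\to\infty}\norm{DF_k}_p\le\lim_{k\to\infty}\norm{Dg_k}_p=\norm{Df}_p .
\]
By Step 3, $DF_k\rightharpoonup Df$ weakly in $\Le^p(\B)$. By uniform convexity
the convergence is strong.

\medskip
{\bf Step 5} {\it (Cutting off)}
Take $\chi\in\Co^\infty_\circ(U)$ with $0\le\chi\le1$ and $\chi=1$ near $K$, and
set
\[
f_k=\id+\chi\,(F_k-\id).
\]
Then $f_k-f=\chi(F_k-f)\to0$ uniformly and in $\W^{1,p}$. Let $Z$ be the closure
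of $\{0<\chi<1\}$. On a fixed neighborhood of $Z$ we have $f=g_k=\id$ and
$\sigma_k=I$ for large $k$. There the integrand is
$\abs\xi^2+\Phi(\abs\xi^2-2)$, which does not depend on $k$. By Lemma~\ref{reg}
the gradients $DF_k$ are equicontinuous near $Z$. Hence $DF_k\to I$, and so
$Df_k\to I$, uniformly on $Z$. Near any point outside $Z$, the mapping $f_k$
coincides with $F_k|_\B$ or with the identity. Thus, for large $k$, $f_k$ is a
proper local diffeomorphism of $\R^2$, and therefore a diffeomorphism.
\end{proof}

\subsection{Inserting a collar}\label{seccollar}
Let $h$ be as in Lemma~\ref{limit}. We modify it slightly so that it becomes a
diffeomorphism next to $\partial\X$. Let $S_t$ and $T_t$ be the flows that
Lemma~\ref{flow} provides for $\X$ and $\Y$. For small $\eta>0$ put
\begin{equation}\label{inner}
h_\eta=T_\eta\circ h\circ S_{-\eta}\colon\;
S_\eta(\overline\X)\onto T_\eta(\overline\Y).
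\end{equation}
Consider a boundary curve of $\X$ and its image under $h$, given by $t=a(s)$ and
$t=b(s)$ in the coordinates of Lemma~\ref{flow}. It remains to map the collar
$\{a\le t\le a+\eta\}$ onto the collar $\{b\le t\le b+\eta\}$. We shall smooth
both the curves and the boundary values at the scale
\[
\tau(t)=t(\eta-t)/\eta,\qquad0\le t\le\eta,
\]
which vanishes at both ends and satisfies $\abs{\tau'}\le1$.

Let $a(s,r)=\int a(s-ry)\rho(y)\dd y$, where $\rho$ is a mollifier supported in
$[-1,1]$, and define $b(s,r)$ likewise. These functions are Lipschitz, and smooth
for $r>0$. Fix $c>0$ with $c\abs{\partial_ra},\,c\abs{\partial_rb}\le\frac12$,
and put
\[
\alpha(s,t)=\big(s,\;t+a(s,c\tau(t))\big),\qquad
\beta(s,t)=\big(s,\;t+b(s,c\tau(t))\big).
\]
The $t$-derivatives of the second coordinates lie in $[\frac12,\frac32]$. So
$\alpha$ and $\beta$ map $\T\times[0,\eta]$ onto the two collars, are
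bi-Lipschitz uniformly in $\eta$, and are diffeomorphisms in the interior.

By Lemma~\ref{limit}(b),
\[
h(s,a(s))=\big(\varphi(s),b(\varphi(s))\big),
\]
where $\varphi\colon\R\to\R$ is continuous and nondecreasing, and
$\varphi(s+1)=\varphi(s)+1$. Let $\varphi(s,r)$, $r\ge0$, be $s$ plus the Poisson
integral of the periodic function $\varphi(s)-s$. For $r>0$ it is smooth, and
$\partial_s\varphi>0$ because the Poisson kernel is positive. The function
$\varphi(s)-s$ is the trace of a $\W^{1,p}$-function, namely the lifted first
coordinate of $h(s,a(s)+t)$ minus $s$. The Poisson integral of such a trace again
has its gradient in $\Le^p$ \cite[Chapters V and VI]{St}. Thus
\[
N(r)=\int_\T\abs{\nabla\varphi(s,r)}^p\dd s
\]
is integrable near $r=0$. It is also nonincreasing, since the Poisson semigroup
contracts $\Le^p$. On the collar we define
\begin{equation}\label{outer}
h_\eta=\beta\circ\psi\circ\alpha^{-1},\qquad\text{where}\quad
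\psi(s,t)=\big(\varphi(s,\tau(t)),\,t\big).
\end{equation}
This is a sense-preserving diffeomorphism between the open collars, continuous on
the closure. It equals $h$ for $t=0$ and agrees with~\eqref{inner} for $t=\eta$.
As $\tau(t)\ge\frac12\min(t,\eta-t)$, the integral of $\abs{Dh_\eta}^p$ over the
collar is at most
\[
C\int_0^\eta\big(1+N(\tau(t))\big)\dd t\le
C\eta+4C\int_0^{\eta/4}N(r)\dd r\;\longrightarrow\;0\qquad(\eta\to0).
\]

Do this for each of the $\ell$ boundary curves. We obtain a continuous mapping
$h_\eta\colon\overline\X\onto\overline\Y$ of class $\W^{1,p}$, with $h_\eta=h$ on
$\partial\X$ and $J_{h_\eta}\ge0$ a.e. The flows $S_{-\eta}$ and $T_\eta$ tend to
the identity in $\Co^1$, and $\varphi(\cdot,r)\to\varphi$ uniformly as $r\to0$.
Together with the last estimate, this gives
\begin{equation}\label{conv}
h_\eta\to h\quad\text{uniformly and in }\W^{1,p}(\X,\R^2)\quad\text{as }\eta\to0.
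\end{equation}

\subsection{Completion of the proof}
Fix $\eta$. Remove from $\X$ and $\Y$ the half-collars
$\alpha(\T\times[0,\eta/2])$ and $\beta(\T\times[0,\eta/2])$. What remains are
smoothly bounded $\ell$-connected domains $\X'\Subset\X$ and $\Y'\Subset\Y$. The
mapping $h_\eta\colon\overline{\X'}\onto\overline{\Y'}$ is monotone, since each
fiber is either a point or the image under $S_\eta$ of a fiber of $h$. By~(T), it
agrees near $\partial\X'$ with a diffeomorphism
$\Theta\colon\overline{\X'}\onto\overline{\Y'}$. Therefore
\[
f=\begin{cases}\Theta^{-1}\circ h_\eta&\text{in }\X',\\
\id&\text{in }\R^2\setminus\X'\end{cases}
\]
satisfies the hypotheses of Proposition~\ref{key} with $U=\X'$. The resulting
diffeomorphisms $f_k$ fix every point outside $\X'$, so they map $\X'$ onto
itself. Put
\[
H_k=\begin{cases}\Theta\circ f_k&\text{in }\X',\\
h_\eta&\text{in }\overline\X\setminus\X'.\end{cases}
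\]
Near $\partial\X'$ we have $H_k=h_\eta$. Hence $H_k$ is a diffeomorphism of $\X$
onto $\Y$. It is continuous on $\overline\X$ and equals $h$ on $\partial\X$, so
$H_k-h\in\W^{1,p}_\circ(\X,\R^2)$. Since $\Theta$ is smooth on $\overline{\X'}$,
we have $H_k\to h_\eta$ uniformly and in $\W^{1,p}(\X,\R^2)$. In view
of~\eqref{conv}, we obtain $h_j^*$ by taking $\eta=\eta_j\to0$ and then $k$ large
enough. This proves Theorem~\ref{thmain}. \qed

\section{The closures and the case of simply connected domains}

\subsection{Proof of Theorem \ref{thm} for $\ell\ge2$ or $p>2$}
Clearly $\overline{\Ho}_p\subset\widetilde{\Ho}_p$, so it suffices to show that
$\overline{\Ho}_p$ is closed under weak convergence. Let
$u_j\in\overline{\Ho}_p$ and $u_j\rightharpoonup h$. Choose $h_j\in\Ho_p$ with
$\norm{h_j-u_j}_{\W^{1,p}}\to0$. Then $h_j\rightharpoonup h$, and
$h\in\overline{\Ho}_p$ by Theorem~\ref{thmain}. The approximating diffeomorphisms
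have the boundary values of $h$. So the argument applies equally if, as
in~\cite{IO}, the correspondence between boundary components is prescribed in the
definition of $\Ho_p$. \qed

\subsection{The case $\ell=1$, $p=2$}
The example is that of~\cite{IO}, transported to Lipschitz domains. A shear in
the coordinates of Lemma~\ref{flow} makes the boundary smooth. Hence there are
sense-preserving bi-Lipschitz mappings $P\colon\X\onto\mathbb D$ and
$Q\colon\mathbb D\onto\Y$, where $\mathbb D$ is the unit disk. Let
$m_k(z)=(z+r_k)/(1+r_kz)$ with $0<r_k\uparrow1$. The homeomorphisms
$Q\circ m_k\circ P$ are bounded in $\W^{1,2}$ and tend pointwise, hence weakly,
to a constant. On the other hand, the area formula~\cite[\S3.3]{AIM} gives
$\iint_\X J_u=\abs\Y$ for all $u\in\Ho_2(\X,\Y)$, and this identity passes to
strong limits. So the constant lies in
$\widetilde{\Ho}_2\setminus\overline{\Ho}_2$, which completes the proof of
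Theorem~\ref{thm}. \qed

\medskip
The assumption that $\ell\ge2$ or $p>2$ was used only for the equicontinuity in
Lemma~\ref{limit}. Thus the conclusion of Theorem~\ref{thmain} also holds for
$\ell=1$ and $p=2$ whenever the $h_j$ are uniformly equicontinuous. This is the
case under the normalizations at one interior point, or at three boundary points,
considered in~\cite[\S4]{IO}.

\end{document}
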